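\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\swap}{\operatorname{swap}}
\newcommand{\E}{\mathbb E}
\newcommand{\psb}{\texttt{PSB}}
\newcommand{\fb}{\texttt{FB}}
\newcommand{\pa}{\texttt{PA}}

\title{Optimal Group Guarantees in Proportional Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ranking of $m$ candidates represents a profile of weighted rankings proportionally if it shares at least $\lfloor\alpha\binom m2\rfloor$ pairwise comparisons with each input ranking of weight $\alpha$. Lederer (2026) found rules with this property that also give each group of total weight $\alpha$ an average agreement of about $\frac\alpha4\binom m2$. We determine the best possible guarantee. It is $g(\alpha)\binom m2$, where $g(\alpha)=\alpha$ for $\alpha\le\frac13$ and $g(\alpha)=\frac12-\frac{(1-\alpha)^2}{8\alpha}$ otherwise. For large $m$, one proportional rule comes within an additive $\frac12$ of this value for all $\alpha\le 1-O(\sqrt{\log m/m})$. For larger groups it loses $O(m\log m)$, which is unavoidable. We also attain the curve $g$, up to lower-order terms, with a polynomial-time rule that is pair-priceable. Finally, we prove that extended justified representation can be unsatisfiable in rank aggregation, so the core can be empty.
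\end{abstract}

\section{Introduction}

Suppose that a leaderboard orders language models by merging their rankings on a few hundred benchmarks. A quarter of the weight belongs to coding benchmarks, and no two of these rank the models identically. A guarantee for each single benchmark says little here, because each has a tiny weight. What matters is how well the leaderboard agrees with the coding benchmarks as a group.

\citet{LPW24} proposed to measure such agreement in pairwise comparisons. The \emph{utility} of an input ranking is the number of pairs of candidates, out of $K=\binom m2$, that it orders in the same way as the output. \citet{Led26} gave the first social welfare functions (SWFs) under which every input ranking of weight $\alpha$ has utility at least $\lfloor\alpha K\rfloor$, an axiom called uPJR. These are the Proportional Sequential Borda rule (\psb) and the Flow-adjusting Borda rule (\fb). The latter also satisfies the stronger axioms sPJR and pair-priceability. Both rules give every group of total weight $\alpha$ an average utility of at least $\frac\alpha4K-\frac3{16}$. In our example, the coding benchmarks are thus promised only a sixteenth of the comparisons. We ask how much a proportional SWF can promise them.

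\paragraph{Our Contribution.}
The answer is given by the function
\[
g(\alpha)=\begin{cases}\alpha&\text{if }0<\alpha\le\frac13,\\[2pt] \dfrac12-\dfrac{(1-\alpha)^2}{8\alpha}&\text{if }\frac13\le\alpha\le1,\end{cases}
\]
which is between two and four times as large as $\frac\alpha4$. In particular, a group with at most a third of the weight can be given its full proportional share on average, however much its members disagree. We prove the following results.
\begin{itemize}
\item No SWF that satisfies uPJR can guarantee more than $g(\alpha)K+1$ to groups of weight $\alpha$. For some $\alpha=1-\Theta(\sqrt{\log m/m})$, every SWF falls short of $g(\alpha)K$ by $\Omega(m\log m)$ (Proposition~\ref{prop:upper}).
\item Our main result matches both bounds. For all sufficiently large $m$, there is an SWF that satisfies uPJR and guarantees $g(\alpha)K-\frac12$ simultaneously for all $\alpha\le1-O(\sqrt{\log m/m})$. For the remaining $\alpha$, it guarantees $g(\alpha)K-O(m\log m)$ (Theorem~\ref{thm:main}).
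\item The stronger axioms do not lower the curve. We design a deterministic polynomial-time SWF that is pair-priceable for every $m$, and hence satisfies sPJR, and that guarantees $g(\alpha)K-O(m^{3/2}/\sqrt\alpha)$ (Theorem~\ref{thm:pa}).
\item \citet{Led26} asks whether extended justified representation (EJR) or core-stability can be achieved. For the pairwise versions of these axioms the answer is no, even if we allow an error of $\varepsilon K$ for a small constant $\varepsilon>0$ (Theorem~\ref{thm:ejr}).
\end{itemize}

\paragraph{Related Work.}
The closest work is that of \citet{Led26}, from which we take the model, the axioms, and the idea of computing payments by a flow. Earlier, \citet{LPW24} showed that the Squared Kemeny rule, which fails uPJR, gives groups an average utility of about $(1-\frac1{2\sqrt\alpha})K$. \citet{ALS26} extend uPJR and sPJR to utilities that emphasize the top of the ranking. \citet{ALP25} and \citet{MK26} instead ask for representation in every prefix of the output. We know of no earlier SWF that satisfies uPJR and improves on the bound $\frac\alpha4K$.

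In approval-based committee voting, EJR and the core are due to \citet{ABC17}, and the average utility of cohesive groups was introduced by \citet{SFF17}. There, Proportional Approval Voting satisfies EJR and gives the optimal average guarantee \citep{AEH18}, and \citet{BGP26} recently proved that the core is never empty. Remark~\ref{rem:pav} and Theorem~\ref{thm:ejr} show that rankings behave differently. Proportionality under general feasibility constraints is studied by \citet{MPS24} and \citet{CGN24}. Lastly, the potential argument for Theorem~\ref{thm:pa} follows the approachability method of \citet{Bla56}, in the response-based form of \citet{BS15}.

\section{Preliminaries}

There are $m\ge2$ candidates, and $K=\binom m2$. A \emph{profile} consists of distinct rankings $(\succ_i)_{i\in N}$ of the candidates with weights $w_i>0$ that sum to $1$. We refer to an input ranking by its index. For any vector $x$, we write $x(J)=\sum_{i\in J}x_i$. A \emph{subprofile} is a vector $S$ with $0\le S_i\le w_i$ and size $|S|=S(N)>0$. Its \emph{members} are the rankings with $S_i>0$.

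Let $A(\succ)=\{(x,y):x\succ y\}$. The \emph{utility} of $i$ for an output ranking $\rhd$ is $u_i=u_i(\rhd)=|A(\succ_i)\cap A(\rhd)|$, and the \emph{swap distance} is $\swap(\succ_i,\rhd)=K-u_i(\rhd)$. The \emph{average utility} of a subprofile is $\avg(S,\rhd)=\frac1{|S|}\sum_iS_iu_i(\rhd)$. An SWF maps each profile to an output ranking.

It is often easier to work with total utilities. We therefore define
\begin{equation}\label{eq:h}
h(\alpha)=\min_{0\le q\le\alpha}\big(q^2+(\alpha-q)(1-q)\big).
\end{equation}
The minimum is attained at $q=\min(\alpha,\frac{1+\alpha}4)$, which gives $h(\alpha)=\alpha g(\alpha)$. The choices $q=\alpha$ and $q=\frac\alpha2$ show that $h(\alpha)\le\min(\alpha^2,\frac\alpha2)$. Moreover, $0\le h'(\alpha)\le2\alpha$, so
\begin{equation}\label{eq:lip}
h(\alpha')\ge h(\alpha)-2\alpha(\alpha-\alpha')\qquad\text{for }0\le\alpha'\le\alpha.
\end{equation}

We often use the inequality of \citet{Hoe63}: a sum of independent random variables with ranges of lengths $r_j$ deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/\sum_jr_j^2)$.

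\subsection{Proportionality Axioms}

The first three axioms are those of \citet{Led26}. An SWF satisfies an axiom if its output does so for every profile.

\begin{definition}[uPJR and sPJR]
A ranking $\rhd$ satisfies \emph{unanimous proportional justified representation (uPJR)} if $u_i(\rhd)\ge\lfloor w_iK\rfloor$ for all $i$. It satisfies \emph{strong proportional justified representation (sPJR)} if $|A(\rhd)\cap\bigcup_{i:S_i>0}A(\succ_i)|\ge\lfloor|S|K\rfloor$ for all subprofiles $S$.
\end{definition}

\begin{definition}[Pair-Priceability]
A ranking $\rhd$ is \emph{pair-priceable} if the input rankings can make non-negative payments for the pairs in $A(\rhd)$ such that (1) $i$ pays only for pairs in $A(\succ_i)$, (2) $i$ pays at most $w_iK$ in total, (3) each pair receives at most $1$, and (4) the payments sum to more than $K-1$.
\end{definition}

We use two results of \citet[Section~5]{Led26}. First, pair-priceability implies sPJR, which implies uPJR. Second, \fb{} returns a pair-priceable ranking for every profile. This needs only one arbitrary maximum flow per position, so it takes polynomial time.

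The next two axioms are obtained by reading the sets $A(\succ_i)$ as approval ballots for a committee of size $K$.

\begin{definition}[EJR and the Core]
For an integer $\ell\geq1$, a subprofile $S$ is \emph{$\ell$-cohesive} if $|S|K\ge\ell$ and $|\bigcap_{i:S_i>0}A(\succ_i)|\ge\ell$. A ranking $\rhd$ satisfies \emph{EJR} if every $\ell$-cohesive subprofile has a member with $u_i(\rhd)\ge\ell$. A subprofile $S$ \emph{blocks} $\rhd$ if there is an acyclic set $T$ of at most $|S|K$ ordered pairs such that $|A(\succ_i)\cap T|>u_i(\rhd)$ for all members $i$. The \emph{core} is the set of rankings that are not blocked.
\end{definition}

A subprofile that witnesses a violation of EJR blocks with $\ell$ of its common pairs. Hence, every ranking in the core satisfies EJR.

\section{Upper Bounds on the Average Utility}

We begin with the limits on what can be guaranteed. The first bound explains the shape of $g$. When two reverse rankings compete, uPJR fixes both utilities, and a group may consist of the minority together with a part of the majority.

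\begin{proposition}\label{prop:upper}
\leavevmode
\begin{enumerate}
\item[(i)] For all $m$ and $\alpha\in(0,1]$, there are a profile and a subprofile $S$ of size $\alpha$ such that $\avg(S,\rhd)\le g(\alpha)K+1$ for every ranking $\rhd$ that satisfies uPJR.
\item[(ii)] For all sufficiently large $m$, there are a profile and a size $\alpha=1-\Theta(\sqrt{\log m/m})$ such that, for every ranking $\rhd$, some subprofile $S$ of size $\alpha$ has $\avg(S,\rhd)\le g(\alpha)K-\Omega(m\log m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $q\le\frac12$ be the minimizer in \eqref{eq:h}, and let $t=\lceil qK\rceil$. Give weight $t/K$ to a ranking and the remaining weight to its reverse. Their utilities sum to $K$, so uPJR forces them to be $t$ and $K-t$. Let $S$ consist of weight $q$ of the first ranking and any further weight $\alpha-q$. The former part has utility at most $qK+1$, and the latter at most $(1-q)K+1$. Thus $\sum_iS_iu_i\le h(\alpha)K+\alpha$.

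(ii) Give all $m!$ rankings the same weight. For every $\rhd$, the utility of a random input ranking is distributed as a sum of independent uniform variables on $\{0,\dots,j\}$ for $j=1,\dots,m-1$. It has mean $K/2$ and standard deviation $\sigma=\Theta(m^{3/2})$. By the Berry--Esseen theorem, its standardized distribution function is within $O(m^{-1/2})$ of the normal one. Hence, for $z=\frac12\sqrt{\ln m}$, the rankings with utility at least $K/2+z\sigma$ have total weight $m^{-1/8-o(1)}$. This exceeds $\varepsilon=4z\sigma/K=\Theta(\sqrt{\log m/m})$. Deleting weight $\varepsilon$ of these rankings leaves a subprofile $S$ of size $\alpha=1-\varepsilon$ with
\[
\sum_iS_iu_i\le\frac{\alpha K}2-\frac{\varepsilon^2K}4=h(\alpha)K-\frac{\varepsilon^2K}8.\qedhere
\]
\end{proof}

\section{An Optimal Rule for uPJR}

We now show that both bounds of Proposition~\ref{prop:upper} can be met at once.

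\begin{theorem}\label{thm:main}
There are constants $m_0$ and $c_0$ such that every profile on $m\ge m_0$ candidates admits a ranking $\rhd$ that satisfies uPJR and, for every subprofile $S$,
\[
\avg(S,\rhd)\ge\begin{cases}g(|S|)K-\frac12&\text{if }|S|\le1-c_0\sqrt{\ln m/m},\\[2pt] g(|S|)K-c_0\,m\ln m&\text{otherwise.}\end{cases}
\]
Such a ranking can be found in expected polynomial time.
\end{theorem}

If no ranking has a clear majority, we slightly adjust a uniformly random ranking. Otherwise, we start from the majority ranking and reverse exactly as many pairs as uPJR allows. These pairs are drawn from a random half of a fixed family, so that they rarely cancel comparisons that the minority already likes.

The following device keeps the result transitive. Cut a ranking $x_1,\dots,x_m$ into consecutive blocks of size $B$, where the last block may be smaller. The \emph{star} of $x_j$ is the set of pairs $\{x_j,x_l\}$ with $l>j$ and $x_l$ in the block of $x_j$. The stars are disjoint. For each $j$, let $t_j$ be an integer between $0$ and the size of the star of $x_j$. Then some ranking reverses exactly $t_j$ pairs of the star of $x_j$ for each $j$, and no other pairs. To see this, rebuild each block from its last candidate upwards, inserting $x_j$ below exactly $t_j$ of the candidates already present.

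\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume throughout that $m$ is sufficiently large, and let $\Lambda=\sqrt{m^3\ln m}$. We call $b_i=w_iK$ the \emph{budget} of $i$ and index the rankings so that $b_1\ge b_2\ge\cdots$. Let $t=K-\lfloor b_1\rfloor$. In both cases below, we declare some rankings \emph{bad}, with a total budget of at most $\frac14$, and call the others \emph{good}. Note that uPJR requires nothing for a bad ranking.

\medskip\noindent\textbf{Case 1: $t\ge K/2-\Lambda$.}
Draw a uniformly random output ranking, and call $i$ bad if $|u_i-K/2|>\Lambda$. By Hoeffding's inequality, applied to the sum in the proof of Proposition~\ref{prop:upper}(ii), each $i$ is bad with probability at most $2m^{-6}$. By Markov's inequality, the bad budget is at most $\frac14$ with probability $1-o(1)$. Fix such an outcome. Reversing it does not change which rankings are bad.

Call $i$ \emph{heavy} if $b_i>K/2-3\Lambda$. At most two rankings are heavy, and these are good. After reversing the output if necessary, we have $u_1+u_2\ge K$ if there are two heavy rankings, and $\sum_iw_iu_i\ge K/2$ otherwise. At most one heavy ranking $j$ now has $u_j<\lfloor b_j\rfloor$. If it exists, we swap adjacent candidates towards $\succ_j$ until $u_j=\lfloor b_j\rfloor$. This takes at most $2\Lambda$ swaps because $\lfloor b_j\rfloor\le K/2+\Lambda$. Let $\rhd$ be the result, and let $d_i=u_i(\rhd)-K/2$. Every good ranking has $|d_i|\le3\Lambda$, so uPJR holds for the rankings that are not heavy. If there are two heavy rankings, no swap decreases $u_1+u_2$. Hence, uPJR holds for the heavy rankings too.

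We next claim that $\sum_iw_id_i\ge-19\Lambda^2/K$. If at most one ranking is heavy, this sum starts non-negative, and each swap changes it by at least $2w_j-1\ge-6\Lambda/K$. Suppose that two rankings are heavy. Then $d_1+d_2\ge0$ gives $w_1d_1+w_2d_2\ge-3\Lambda(w_1-w_2)$. Also, $\sum_{i\text{ bad}}w_i|d_i|\le\frac18$. Hence,
\[
\sum_iw_id_i\ge-3\Lambda(1-2w_2)-\tfrac18\ge-18\Lambda^2/K-\tfrac18,
\]
and the claim follows.

Now let $S$ have size $\alpha=1-\varepsilon\ge\frac13$. Removing the weight outside of $S$ gives
\[
\sum_iS_id_i\ge-20\Lambda^2/K-3\Lambda\varepsilon .
\]
If $\varepsilon\ge30\Lambda/K$, the right side is at least $-\varepsilon^2K/8$, which means that $\avg(S,\rhd)\ge g(\alpha)K$. Otherwise, $\avg(S,\rhd)\ge K/2-330\Lambda^2/K$. These are the required bounds, as $\Lambda/K=O(\sqrt{\ln m/m})$ and $\Lambda^2/K=O(m\ln m)$.

Finally, let $\alpha\le\frac13$. Every good member of $S$ has utility at least $K/2-3\Lambda\ge\alpha K$. Hence, $\avg(S,\rhd)\ge(1-\frac1{4\alpha K})\alpha K=\alpha K-\frac14$.

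\medskip\noindent\textbf{Case 2: $t<K/2-\Lambda$.}
Let $M=N\setminus\{1\}$, so that $b(M)\le t$. Let $\Delta=\min(t/2,2\Lambda)$, and note that $\Delta\le K-2t$. We will find a ranking $\rhd$ with $u_1(\rhd)=K-t$, a set of bad rankings in $M$ with budget at most $\frac14$, and numbers $W_i$ such that
\begin{equation}\label{eq:W}
u_i(\rhd)\ge t+W_i\ \text{ and }\ |W_i|\le\Delta\ \text{ for all good }i\in M,\qquad\sum_{\text{good }i\in M}b_iW_i\ge0 .
\end{equation}
Let $P_i$ be the set of unordered pairs on which $\succ_i$ and $\succ_1$ agree. If $\rhd$ differs from $\succ_1$ on a set $F$ of $t$ pairs, then
\begin{equation}\label{eq:F}
u_i(\rhd)=t+|P_i|-2|P_i\cap F|.
\end{equation}
If $|P_i|\ge2t$, this is at least $t$, so we declare $i$ good and set $W_i=0$. Call the remaining rankings in $M$ \emph{critical}.

\smallskip\emph{Construction for $t\le m^{1/4}$.}
Fix $\lfloor m/2\rfloor$ disjoint adjacent pairs of $\succ_1$, and swap a uniformly random set $F$ of $t$ of them. Call a critical ranking $i$ bad if $P_i\cap F\ne\emptyset$. This has probability at most $2t^2/\lfloor m/2\rfloor$. The expected bad budget is thus at most $2t^3/\lfloor m/2\rfloor=o(1)$, and \eqref{eq:W} holds with all $W_i=0$.

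\smallskip\emph{Construction for $t>m^{1/4}$.}
Form the stars of $\succ_1$ for the block size $B=\min(m,\lceil16t/m\rceil+1)$. We have $t/B\ge\min(m/32,t/4)\ge m^{1/4}/4$. Color each star red or blue, independently and uniformly. For critical $i$, let $W_i$ be the number of blue pairs in $P_i$ minus the number of red pairs in $P_i$. Call $i$ bad if $|W_i|>\Delta$.

The variable $W_i$ is a sum of independent terms $\pm s_j$, where $s_j$ is the number of pairs of $P_i$ in the $j$-th star. We have $\sum_js_j^2\le\min(2tB,m^3/3)$. By Hoeffding's inequality, $i$ is bad with probability at most $2\max(e^{-t/(16B)},m^{-6})=2m^{-6}$. So the bad budget is at most $\frac14$ with probability $1-o(1)$.

With probability $1-o(1)$, each color also has at least $t$ pairs. Indeed, if $B=m$, the stars contain all $K>2t+2\Lambda$ pairs, and the two color counts differ by more than $2\Lambda$ with probability at most $2m^{-6}$. If $B<m$, the stars contain $n\ge\lfloor m/B\rfloor\binom B2\ge m(B-1)/4\ge4t$ pairs. The counts then differ by more than $n/2$ with probability at most $2e^{-n/(8B)}=o(1)$.

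Fix a coloring with both properties. Exchanging the colors preserves them and negates every $W_i$, so we may assume that $\sum_{\text{good }i\in M}b_iW_i\ge0$. Let $\rhd$ reverse exactly $t$ pairs of $\succ_1$, all of them red. By \eqref{eq:F}, every critical $i$ has $u_i(\rhd)\ge t+W_i$. This establishes \eqref{eq:W}.

\smallskip\emph{The guarantee.}
First, let $S$ be a subprofile without bad members. Let $\ell=|S|K$ and $\ell'=S(M)K\le\min(\ell,t)$. By \eqref{eq:W}, the sum $\sum_{i\in M}KS_iW_i$ is at least $-\Delta\ell'$. It is also at least $-\Delta(t-\ell')$, since the good budget of $M$ outside of $S$ is at most $t-\ell'$. Therefore,
\[
\ell\cdot\avg(S,\rhd)\ge\ell't-\Delta\min(\ell',t-\ell')+(\ell-\ell')(K-t).
\]
As $\Delta\le K-2t$, the right side is non-increasing in $\ell'$, so we may replace $\ell'$ with $\min(\ell,t)$. For $\ell\ge t$, this gives $t^2+(\ell-t)(K-t)$. For $\ell\le t$, it gives at least $\ell t-\frac t2\min(\ell,t-\ell)\ge\ell^2$. By \eqref{eq:h}, both values are at least $h(|S|)K^2$.

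For an arbitrary subprofile $S$, we delete the bad members, which have weight at most $\frac1{4K}$. Then \eqref{eq:lip} yields $\avg(S,\rhd)\ge g(|S|)K-\frac12$. To verify uPJR, note that $u_1=\lfloor b_1\rfloor$. For a good $i\in M$, the case $\ell=b_i\le t$ above, applied to $i$ alone, shows that $u_i\ge b_i$.

Each random experiment in this proof succeeds with probability $1-o(1)$, and its success can be checked in polynomial time. This proves the claim on the running time.
\end{proof}

\begin{remark}
Utilities are integers. So, for large $m$, every subprofile with $|S|\le\frac13$ has a member with utility at least $\lfloor|S|K\rfloor$. No such subprofile can violate EJR or block the output. Moreover, the guarantees of Theorem~\ref{thm:main} survive Pareto improvements, so they can be met by a Pareto-optimal SWF. For $m<m_0$, \psb{} trivially meets them up to an additive constant.
\end{remark}

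\begin{remark}\label{rem:pav}
A natural alternative is Proportional Approval Voting, which maximizes $\sum_iw_i\sum_{j=1}^{u_i}\frac1j$. It misses $g$ at every $\alpha\in(0,1)$. To see this, let $q=\frac\alpha{1+\alpha}<g(\alpha)$, and give weight $1-\alpha$ to a ranking $\succ_1$. Spread the remaining weight according to the following random ranking: take the reverse of $\succ_1$ and reverse each of its stars (for $B=m$) independently with probability $q$. If $u_1(\rhd)=xK$, Hoeffding's inequality shows that the random ranking has utility $(qx+(1-q)(1-x)+o(1))K$ with probability $1-O(m^{-6})$, uniformly in $\rhd$. The function $(1-\alpha)\ln x+\alpha\ln(qx+(1-q)(1-x))$ is strictly concave and has derivative $0$ at $x=1$. The rule therefore chooses $x=1-o(1)$, and the group of weight $\alpha$ has an average utility of only $(q+o(1))K$.
\end{remark}

\section{The Price-adjusting Rule and sPJR}

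The construction above may reverse pairs that all input rankings agree on, so it need not satisfy sPJR. We now reach the curve $g$ with a pair-priceable rule. Like \fb, it fills the positions from top to bottom and lets the input rankings pay for the pairs that are decided. The new ingredient is that each ranking has a \emph{price} $\lambda_i$, which is high if it has paid too much, and a \emph{priority} $a_i$, which is high if its utility is too low. We need two lemmas. The first finds a good candidate when prices are low. The second finds fair utility targets when prices are high.

For a set of candidates $X$ and $c\in X$, let $v_i(c,X)=|\{y\in X:c\succ_iy\}|$. A \emph{payment for $c$ in $X$} specifies how much each $i$ pays for each pair $(c,y)$ with $y\in X$ and $c\succ_iy$, where each pair receives at most $1$. We write $p_i$ for the total amount paid by $i$. The payment is \emph{complete} if all $|X|-1$ pairs receive $1$. It is \emph{$\kappa$-bounded} if $p_i\le\kappa_iv_i(c,X)$ for all $i$.

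\begin{lemma}\label{lem:select}
Consider finitely many rankings with numbers $\lambda_i>0$, $\kappa_i\ge0$, and $0\le a_i\le\kappa_i\lambda_i$. Let $V=\min_i\lambda_i$ and $Q=\{i:\lambda_i=V\}$. Suppose that $\kappa(Q)\ge1$ and that
\begin{equation}\label{eq:afford}
\sum_i\frac{a_i}{\max(\lambda_i,\theta)}>1+\frac V\theta\qquad\text{for some }\theta\ge V.
\end{equation}
Then, for every non-empty $X$, we can find in polynomial time a candidate $c\in X$ and a complete $\kappa$-bounded payment for $c$ in $X$ with $\sum_i\lambda_ip_i\le\sum_ia_iv_i(c,X)$.
\end{lemma}
\begin{proof}
We use induction on $r=|X|-1$. The case $r=0$ is trivial, so let $r\ge1$.

For $c\in X$, the $\kappa$-bounded payments are the flows in the following network. The source has an edge of capacity $\kappa_iv_i(c,X)$ to each ranking $i$. Each $i$ has an edge of unbounded capacity to each $y\in X$ with $c\succ_iy$. Each $y\in X\setminus\{c\}$ has an edge of capacity $1$ to the sink. We add the rankings in the order of increasing price, and each time extend the flow to a maximum flow along augmenting paths. This never decreases the flow on a source edge. So, for every $s$, the resulting payment $p(c)$ restricts to a maximum flow for the rankings in $N_s=\{i:\lambda_i\le s\}$.

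Let $c$ be uniformly random, so that $\E\,v_i(c,X)=r/2$, and define $x_i=\frac2r\E\,p_i(c)$. Clearly, $\sum_ix_i\le2$. Also, $x(Q)\ge1$, because it is feasible for every $i\in Q$ to pay $\kappa_i/\kappa(Q)$ for each pair $(c,y)$ with $c\succ_iy$. Hence,
\[
\sum_i\frac{\lambda_ix_i}{\max(\lambda_i,\theta)}\le\frac V\theta\,x(Q)+2-x(Q)\le1+\frac V\theta .
\]
Subtracting this from \eqref{eq:afford} gives $\int_\theta^\infty s^{-2}\sum_{i\in N_s}(a_i-\lambda_ix_i)\,ds>0$. Thus, there are $s$ and $c$ with
\begin{equation}\label{eq:surplus}
\sum_{i\in N_s}\big(a_iv_i(c,X)-\lambda_ip_i(c)\big)>0 .
\end{equation}

Take a minimum cut in the network for $c$ and $N_s$. Let $J$ be the rankings and $Y$ the candidates on its source side, and let $X'=X\setminus Y$, so that $c\in X'$. Edges leaving the source side are saturated, and edges entering it carry no flow. This has three consequences.
\begin{enumerate}
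\item[(a)] Every $i\in J$ ranks $c$ last in $X'$.
\item[(b)] The rankings in $J$ fully pay for the pairs $(c,y)$ with $y\in Y$, and for no other pairs.
\item[(c)] Every $i\in N_s\setminus J$ has $p_i(c)=\kappa_iv_i(c,X)$.
\end{enumerate}
By (c) and $a_i\le\kappa_i\lambda_i$, inequality \eqref{eq:surplus} remains true if we sum only over $J$. In particular, some $i\in J$ has $v_i(c,X)>0$, so $X'\ne X$ by (a).

By induction, we obtain a candidate $c'\in X'$ and a payment for $c'$ in $X'$. By (a), every $i\in J$ ranks $c'$ weakly above $c$. It may therefore pay for $(c',y)$ what it paid for $(c,y)$. Together with the payment in $X'$, this gives a complete payment for $c'$ in $X$. Moreover, $v_i(c',X)\ge v_i(c',X')+v_i(c,X)$ for $i\in J$, and $v_i(c',X)\ge v_i(c',X')$ for all other $i$. So the combined payment is $\kappa$-bounded. The required inequality follows by adding \eqref{eq:surplus}, summed over $J$, to the inequality for $X'$.
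\end{proof}

\begin{lemma}\label{lem:target}
Let $\lambda_i\ge V>0$ and $a_i\ge0$ for $i\in N$, and suppose that \eqref{eq:afford} fails. Then we can find in polynomial time a vector $z\in[0,1]^N$ such that $\sum_ia_iz_i\le\sum_iw_i\lambda_i$ and $\sum_iS_iz_i\ge h(|S|)$ for all subprofiles $S$.
\end{lemma}
\begin{proof}
If $a(N)\le V$, take $z_i=1$ for all $i$. Otherwise, split $a=a'+a''$ into non-negative vectors, where $a''$ consists of the $V$ units of priority with the lowest prices. There is then a price $\theta$ such that $a''_i>0$ implies $\lambda_i\le\theta$, and $a'_i>0$ implies $\lambda_i\ge\theta$. Let $\beta_i=a'_i/\lambda_i$. The failure of \eqref{eq:afford} at $\theta$ means that $\beta(N)\le1$. Hence, there is $\tau\in[\frac12,1]$ with
\[
\tau+\sum_i\min(w_i,\beta_i\tau)=1 .
\]
Set $z_i=\min(w_i/\beta_i,\tau)$, with $z_i=\tau$ if $\beta_i=0$. Then $\tau=\sum_i(w_i-\beta_iz_i)$ is a sum of non-negative terms, so
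\[
\sum_ia_iz_i\le\sum_i\lambda_i\beta_iz_i+V\tau\le\sum_iw_i\lambda_i .
\]

Now fix a subprofile $S$ of size $\alpha$. Let $J=\{i:z_i<\tau\}$ and $p=S(J)$. If $p=0$, then $\sum_iS_iz_i\ge\alpha/2\ge h(\alpha)$. Otherwise, let
\[
\eta=\sum_{i\in J}\frac{S_i}{z_i}=\sum_{i\in J}\frac{S_i}{w_i}\beta_i\in(0,1]\qquad\text{and}\qquad q=\frac p\eta\le\tau.
\]
By the Cauchy--Schwarz inequality, $\sum_iS_iz_i\ge pq+(\alpha-p)\tau$. If $q\ge\min(\alpha,\frac12)$, this is at least $\alpha q\ge h(\alpha)$.

So assume that $q<\min(\alpha,\frac12)$. In the sum $1-\tau=\sum_i\beta_iz_i$, the portions $\frac{S_i}{w_i}\beta_i$ for $i\in J$ contribute $p$, and the rest of $\beta$ contributes at most $(1-\eta)\tau$. Thus $\tau\ge\frac{1-p}{2-\eta}$. With $f=\frac\eta{2-\eta}\in(0,1]$, this reads $\tau-\frac12\ge f(\frac12-q)$. Since $(\alpha-p)f-p=f(\alpha-2q)$, we get
\[
\sum_iS_iz_i\ge\frac\alpha2+f\Big(\frac12-q\Big)(\alpha-2q)=(1-f)\frac\alpha2+f\big(q^2+(\alpha-q)(1-q)\big)\ge h(\alpha).\qedhere
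\]
\end{proof}

We can now define the \emph{Price-adjusting rule} (\pa). Let $L=\max(5,\lceil\sqrt m\rceil)$ and $\varepsilon=5/L$, and write $x^+=\max(x,0)$. The rule maintains the set $X$ of unplaced candidates and the number $T=K-\binom{|X|}2$ of decided pairs. For each $i$, it records the amount $w_iy_i$ paid so far and a utility deficit $\delta_i$. Initially, $y_i=\delta_i=0$. Overpayment is measured by $e_i=y_i-(1+\varepsilon)T-Lm$. As long as $\sigma=K-2Lm-(1+\varepsilon)T$ is non-negative, \pa{} performs the following round, in which $r=|X|-1$.

\begin{enumerate}
\item \emph{Prices.} Let $Q=\{i:y_i\le(1+\varepsilon)T\}$ and $I=\{i:y_i\le K-Lm\}$, so that $Q\subseteq I$. Each integer $V\ge1$ defines the following parameters.
\begin{itemize}
\item For $i\in Q$, let $k_i=L$ and $\lambda_i=V$.
\item For $i\in I\setminus Q$, let $k_i$ be the least $k\in\{1,\dots,L\}$ with $\delta_i^+\le k(V+e_i^++km)$, or $L$ if there is none. For $i\notin I$, let $k_i=0$. In both cases, let $\lambda_i=V+e_i^++k_im$.
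\item For all $i$, let $\kappa_i=k_iw_i$ and $a_i=w_i\min(\delta_i^+,k_i\lambda_i)$.
\end{itemize}
Call $V$ \emph{affordable} if \eqref{eq:afford} holds for its parameters, and call $0$ affordable as well. No $V\ge\max(1,\sum_iw_i\delta_i^+)$ is affordable. By binary search, find $V\ge1$ such that $V-1$ is affordable and $V$ is not.
\item \emph{Candidate.} If $V\ge2$, apply Lemma~\ref{lem:select} with the parameters of $V-1$. If $V=1$, apply it to the rankings in $Q$ with $\lambda_i=\theta=1$ and $a_i=\kappa_i=Lw_i$. This yields a candidate $c$ and payments $p_i$. Let $v_i=v_i(c,X)$.
\item \emph{Targets.} Apply Lemma~\ref{lem:target} with the parameters of $V$ to obtain $z$. Call $i$ \emph{neglected} if $i\notin I$ or if $a_i<w_i\delta_i^+$ for these parameters. Let $t_i=0$ if $i$ is neglected, and $t_i=\lfloor rz_i\rfloor$ otherwise.
\item \emph{Update.} Put $c$ in the highest free position and remove it from $X$. Add $p_i/w_i$ to $y_i$, and add $t_i-v_i$ to $\delta_i$.
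\end{enumerate}
After the last round, \pa{} orders $X$ by applying \fb{} to the input rankings restricted to $X$, with weights proportional to the remaining budgets $w_i(K-y_i)$.

\begin{theorem}\label{thm:pa}
The Price-adjusting rule runs in polynomial time and is pair-priceable. Its output $\rhd$ satisfies
\[
\avg(S,\rhd)\ge g(|S|)K-O\big(m^{3/2}/\sqrt{|S|}\big)
\]
for every subprofile $S$, where the implied constant is absolute.
\end{theorem}
\begin{proof}
\emph{Step 1: \pa{} is well-defined and pair-priceable.}
All payments in the rounds are complete, so $\sum_iw_iy_i=T$. By Markov's inequality, $w(Q)\ge\frac\varepsilon{1+\varepsilon}$, and thus $Lw(Q)\ge\frac52$. Hence, Lemma~\ref{lem:select} applies in both cases. Only rankings in $I$ pay, and $p_i/w_i\le Lm$, so $y_i\le K$ holds throughout. The remaining budgets sum to $K-T=\binom{|X|}2$, which stays positive. They are therefore exactly the budgets of the profile passed to \fb. (Rankings with the same restriction to $X$ are merged and share their payments proportionally.) As \fb{} is pair-priceable, it leaves less than $1$ of these budgets unspent. So \pa{} is pair-priceable.

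For the running time, note that \eqref{eq:afford} is piecewise linear in $1/\theta$, so it only needs to be tested at the prices $\lambda_i$. The deficits are integers. All payments are multiples of $1/D$, where $D$ is a common denominator of the weights. Hence, all numbers have polynomial length.

\medskip\emph{Step 2: Deficits and overpayments stay small.}
We show that the potential $\Phi=\sum_iw_i\big((\delta_i^+)^2+(e_i^+)^2\big)$ never exceeds $13m^3$. Fix a round. We first claim that
\begin{equation}\label{eq:cand}
(V-1)r+\sum_ie_i^+p_i+\sum_{i\notin Q}\frac{p_i^2}{w_i}\le\sum_iw_i\delta_i^+v_i .
\end{equation}
Note that $e_i^+=0$ on $Q$. If $V=1$, only rankings in $Q$ pay, and the left side is $0$. If $V\ge2$, the claim follows from Lemma~\ref{lem:select}, since $\sum_ip_i=r$, $p_i/w_i\le k_im$, and $a_i\le w_i\delta_i^+$.

Next, consider the parameters of $V$. The failure of \eqref{eq:afford} at $\theta=V$ gives $\sum_ia_i/\lambda_i\le2$. This has two consequences. First, a neglected $i\in I$ has $a_i/\lambda_i=Lw_i$, so these rankings have total weight at most $2/L$. Second, if $i\notin Q$ and $k_i\ge2$, then
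\[
\delta_i^+>(k_i-1)\big(V+e_i^++(k_i-1)m\big)\ge k_i\lambda_i/4,
\]
so $w_ik_i\le4a_i/\lambda_i$. Hence, $\sum_{i\notin Q}w_ik_i\le9$, and Lemma~\ref{lem:target} gives
\begin{equation}\label{eq:targ}
\sum_iw_i\delta_i^+t_i\le r\sum_ia_iz_i\le r\Big(V+\sum_iw_ie_i^++9m\Big).
\end{equation}

During the round, $\delta_i$ changes by $t_i-v_i\in[-r,r]$, and $e_i$ changes by $p_i/w_i-(1+\varepsilon)r$. For $i\in Q$, we have $e_i\le0$ both before and after the round. Using $((x+y)^+)^2\le(x^+)^2+2x^+y+y^2$, we see that $\Phi$ increases by at most
\[
2\sum_iw_i\delta_i^+(t_i-v_i)+r^2+2\sum_ie_i^+(p_i-w_ir)+\sum_{i\notin Q}\frac{p_i^2}{w_i}+4r^2 .
\]
By \eqref{eq:cand} and \eqref{eq:targ}, this is at most $2r+18rm+5r^2\le25rm$. Initially $\Phi=0$, so $\Phi\le25mK\le13m^3$ at all times.

\medskip\emph{Step 3: The guarantee.}
In each round, every $i\notin I$ has $e_i>\sigma\ge0$. By Step~2, $w(N\setminus I)\le\min(1,13m^3/\sigma^2)$. Let $\omega$ be the neglected weight in the round. Since $\sigma$ decreases by at least $r$ per round, we can compare all rounds but the last with an integral:
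\[
\sum_{\text{rounds}}r\omega\le\frac{2K}L+m+\int_0^\infty\min\Big(1,\frac{13m^3}{\sigma^2}\Big)d\sigma=O(m^{3/2}).
\]
Fix a subprofile $S$ of size $\alpha$. We apply Lemma~\ref{lem:target} to $S$ without its neglected members and use \eqref{eq:lip}. This shows that $\sum_iS_it_i\ge r(h(\alpha)-2\alpha\omega)-\alpha$ in each round. After the last round, we have $u_i(\rhd)\ge\sum_{\text{rounds}}t_i-\delta_i^+$, and $\sum_iS_i\delta_i^+\le\sqrt{\alpha\Phi}$ by the Cauchy--Schwarz inequality. Therefore,
\[
\avg(S,\rhd)\ge g(\alpha)T-2\sum_{\text{rounds}}r\omega-m-\sqrt{13m^3/\alpha},
\]
where $T$ has its final value. At that point $\sigma<0$, so $K-T<2Lm+\varepsilon K=O(m^{3/2})$. This completes the proof.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:upper}(i) and Theorem~\ref{thm:pa}, the optimal guarantee for each fixed $\alpha$ is $(g(\alpha)+o(1))K$ under uPJR, sPJR, and pair-priceability alike. However, the bound of Theorem~\ref{thm:pa} is vacuous for $\alpha=o(m^{-1/3})$. For such small groups, it does not replace the known bound for \fb.
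\end{remark}

\section{EJR and the Core}

Theorem~\ref{thm:main} protects all groups of size at most $\frac13$ in the sense of EJR. Our last result shows that this cannot be extended to cohesive groups of every size.

\begin{theorem}\label{thm:ejr}
There is a constant $\varepsilon>0$ such that, for infinitely many $m$, some profile on $m$ candidates has the following property. For every ranking $\rhd$, there are an integer $\ell$ and an $\ell$-cohesive subprofile all of whose members have utility at most $\ell-\varepsilon K$. In particular, no ranking satisfies EJR for this profile, and its core is empty.
\end{theorem}
\begin{proof}[Proof Sketch]
The profile has a majority of weight $1-t/K$ whose members disagree on at most $t$ pairs, and a minority whose members are nearly their reverses. To satisfy both groups, the output must be at distance about $t$ from the majority. It must also reverse at least about half of a special set of pairs on which the two groups are not exact reverses. We take this set to be sparse and random. Reversing half of it then forces so many other reversals that the distance exceeds $t$. The full proof is in Appendix~\ref{app:ejr}.
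\end{proof}

\section{Conclusion}

We have determined how much average utility a proportional SWF can guarantee to a group of weight $\alpha$. For large $m$, the answer under uPJR is $g(\alpha)\binom m2$ up to an additive constant, except for groups that contain almost all of the weight. There, the worst loss is of order $m\log m$. The same leading term is compatible with pair-priceability, whereas EJR and core-stability cannot always be satisfied.

Two questions remain open. First, we do not know whether the error terms of Theorem~\ref{thm:main} can be achieved together with sPJR. Second, our counterexample to EJR is large and uses a group of size close to $1$. It would be interesting to find the largest $\alpha$ such that EJR can always be satisfied for all groups of size at most $\alpha$.

\begin{thebibliography}{99}\small
\bibitem[Aziz et~al.(2017)]{ABC17} H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh. Justified representation in approval-based committee voting. \emph{Social Choice and Welfare} 48, 2017.
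\bibitem[Aziz et~al.(2018)]{AEH18} H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and P.~Skowron. On the complexity of extended and proportional justified representation. In \emph{AAAI}, 2018.
\bibitem[Aziz et~al.(2025)]{ALP25} H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa. Committee monotonicity and proportional representation for ranked preferences. In \emph{EC}, 2025. arXiv:2406.19689.
\bibitem[Aziz et~al.(2026)]{ALS26} H.~Aziz, P.~Lederer, and R.~Sharara. Proportional rank aggregation with generalized Kemeny utilities. arXiv:2612.08922, 2026.
\bibitem[Becker et~al.(2026)]{BGP26} P.~Becker, M.~Greger, and D.~Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
\bibitem[Bernstein and Shimkin(2015)]{BS15} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. \emph{Journal of Machine Learning Research} 16, 2015.
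\bibitem[Blackwell(1956)]{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6, 1956.
\bibitem[Chingoma et~al.(2024)]{CGN24} J.~Chingoma, U.~Grandi, and A.~Novaro. Proportionality for constrained public decisions. arXiv:2409.02609, 2024.
\bibitem[Erd\H{o}s and Moon(1965)]{EM65} P.~Erd\H{o}s and J.~W. Moon. On sets of consistent arcs in a tournament. \emph{Canadian Mathematical Bulletin} 8, 1965.
\bibitem[Hoeffding(1963)]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 1963.
\bibitem[Lederer(2026)]{Led26} P.~Lederer. Proportional representation in rank aggregation. In \emph{EC}, 2026. arXiv:2508.16177.
\bibitem[Lederer et~al.(2024)]{LPW24} P.~Lederer, D.~Peters, and T.~W\k{a}s. The Squared Kemeny rule for averaging rankings. In \emph{EC}, 2024. arXiv:2404.08474.
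\bibitem[Masa\v{r}\'ik et~al.(2024)]{MPS24} T.~Masa\v{r}\'ik, G.~Pierczy\'nski, and P.~Skowron. A generalised theory of proportionality in collective decision making. In \emph{EC}, 2024. arXiv:2307.06077.
\bibitem[Micha and Kizilkaya(2026)]{MK26} E.~Micha and F.~E. Kizilkaya. Proportional representation for almost-solid coalitions and the proportional veto core for rankings. arXiv:2611.25677, 2026.
\bibitem[S\'anchez-Fern\'andez et~al.(2017)]{SFF17} L.~S\'anchez-Fern\'andez, E.~Elkind, M.~Lackner, N.~Fern\'andez, J.~A. Fisteus, P.~Basanta Val, and P.~Skowron. Proportional justified representation. In \emph{AAAI}, 2017.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:ejr}}\label{app:ejr}

\begin{proof}
\emph{Step 1: A gadget.}
Take three layers $L_1,L_2,L_3$ of $k$ elements each. We call the $2k^2$ pairs in $(L_1\times L_2)\cup(L_2\times L_3)$ \emph{cross pairs}. A ranking \emph{inverts} $(a,b)$ if it puts $b$ above $a$. Let $E$ contain each cross pair independently with probability $\frac1{20}$. In the spirit of \citet{EM65}, we combine Hoeffding's inequality with a union bound over all $(3k)!$ rankings. This gives a set $E$ with $|E|=(\frac1{10}+o(1))k^2$ such that every ranking that inverts $\nu$ cross pairs inverts $\frac\nu{20}+o(k^2)$ pairs of $E$, uniformly as $k\to\infty$. Let $d=3\binom k2+|E|=(1.6+o(1))k^2$.

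We define two random rankings $y$ and $z$. Pick $(a,b)\in E$ uniformly at random. The ranking $z$ lists the layers in the order $L_1,L_2,L_3$, puts $a$ last and $b$ first in their layers, and is otherwise uniformly random. The ranking $y$ is obtained from $z$ by swapping the adjacent elements $a$ and $b$. All outcomes of $y$ and $z$ agree outside of one fixed set of $d$ pairs.

Let $x$ be any ranking of the gadget, and let $\varphi$ be the fraction of $E$ that it inverts. Then
\[
\E\swap(y,x)=\E\swap(z,x)+1-2\varphi .
\]
By the choice of $E$, the ranking $x$ inverts $(2\varphi+o(1))k^2$ cross pairs, whereas $z$ inverts none. Moreover, $z$ orders at least $k-1$ elements of each layer uniformly at random. Hence, for large $k$,
\[
\E\swap(z,x)-d\ge\frac32\binom{k-1}2+(2\varphi-1.6-o(1))k^2\ge(2\varphi-0.9)k^2 .
\]
We fix such a $k$. With $\rho=1-k^{-2}$, the last two displays show that every ranking $x$ satisfies
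\begin{equation}\label{eq:gadget}
\E\swap(y,x)-d\ge\rho\big(\E\swap(z,x)-d\big)+\tfrac1{10}.
\end{equation}

\emph{Step 2: The profile.}
Take $G$ disjoint gadgets, where $G\ge80$ is sufficiently large in terms of $k$. They have $n=3kG$ elements in total. For an arbitrary integer $s\ge1$, replace each element with $s$ clones, so that there are $m=ns$ candidates. The random ranking $Y$ lists the gadgets in a fixed order and orders each of them by an independent copy of $y$. The clones of an element appear consecutively and in a fixed order. Define $Z$ from $z$ in the same way.

Let $t=Gds^2$, which is at most $K/2$ for large $G$. The profile spreads weight $1-t/K$ according to the distribution of $Y$, and weight $t/K$ according to the distribution of the reverse of $Z$. Within each of these two parts, all rankings share at least $K-t\ge t$ ordered pairs.

\medskip\emph{Step 3: Every ranking fails.}
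Fix a ranking $\rhd$ and define
\[
D_Y=s^{-2}\swap(Y,\rhd)-Gd\qquad\text{and}\qquad D_Z=s^{-2}\swap(Z,\rhd)-Gd .
\]
Restrict $\rhd$ to one independently and uniformly chosen clone of each element. We apply \eqref{eq:gadget} to each gadget of this restriction, sum over the gadgets, and average over the choice of the clones. This accounts for all pairs except those that join different gadgets or two clones of one element. These add the same non-negative constant to $D_Y$ and $D_Z$. Since $0<\rho<1$, we obtain
\[
\E D_Y\ge\rho\,\E D_Z+G/10 .
\]
Consequently, $\E D_Y\ge G/20$ or $\E D_Z\le-G/20$.

Up to a constant, each of $D_Y$ and $D_Z$ is a sum of $G$ independent terms in $[0,\binom{3k}2]$. By Hoeffding's inequality, each deviates from its mean by more than $G/40$ with probability at most $n^{-2}$, once $G$ is large in terms of $k$. As $G/40\ge2$, one of the events $D_Y\ge2$ and $D_Z\le-2$ has probability at least $1-n^{-2}$. We also note that $K/n^2\le s^2$.

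In the first case, the outcomes of $Y$ with $D_Y\ge2$ form a subprofile $S$ with $|S|K\ge K-t-s^2$. It is $\ell$-cohesive for $\ell=K-t-s^2$, and its members have utility at most $K-t-2s^2=\ell-s^2$. In the second case, the reverses of the outcomes of $Z$ with $D_Z\le-2$ form a subprofile $S$ with $|S|K\ge t-s^2$. It is $\ell$-cohesive for $\ell=t-s^2$, and its members have utility $\swap(Z,\rhd)\le t-2s^2=\ell-s^2$. Since $n$ does not depend on $s$, the theorem follows with $\varepsilon=n^{-2}$.
\end{proof}

\end{document}
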